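\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\mkD}{\mathrm{mkD}}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\dom}[1]{\mathrm{dom}(#1)}
\newcommand{\dil}[1]{\mathrm{dil}(#1)}
\newcommand{\dprop}{\mathsf{\Lambda}^{\ast}_F}
\newcommand{\covprop}{\mathsf{\Lambda}^{\mathrm{cov}}_F}
\newcommand{\UIso}[4]{\mathsf{UIso}_{#1}\left(#2\rightarrow #3\,\middle\vert\,#4\right)}
\renewcommand{\leq}{\leqslant}
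\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{A Short Proof of Sequential Compactness for the\\ Covariant Gromov-Hausdorff Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Latr\'emoli\`ere proved that a sequence of Lipschitz dynamical systems has a subsequence converging for the covariant propinquity when its quantum compact metric spaces and its monoids converge, and its actions are equicontinuous with controlled dilations. We give a short, self-contained proof, in which the limit action is defined by one formula, using limits along an ultrafilter. The same method yields the accompanying convergence theorems for Cauchy sequences of proper monoids and of Lipschitz dynamical systems.
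\end{abstract}

\section{Introduction}

The covariant propinquity of Latr\'emoli\`ere \cite{Lcov} measures how far apart two actions of proper monoids on quantum compact metric spaces are. Convergence for this metric implies convergence of the spaces for the dual propinquity \cite{Ldual,Ltri} and convergence of the monoids for a Gromov-Hausdorff type distance $\Upsilon$. The main theorem of \cite{LCauchy}, Theorem 4.3 there, is a partial converse. If the spaces and the monoids converge, and the actions are equicontinuous with controlled dilations, then a subsequence converges for the covariant propinquity. The completeness results of \cite{LCauchy} for dynamical systems derive from it.

The proof in \cite{LCauchy}, whose results are surveyed in \cite{Lsurvey}, is the only one we know of. It applies the main theorem of \cite{Lcat}, on approximate actions of countable categories, to a countable dense submonoid. It then extends the resulting action to the whole monoid, extends the convergence of certain set-valued maps likewise, and obtains uniform estimates by means of finite nets.

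We replace all these steps by two limit maps along an ultrafilter. The first, $\gamma$, sends bounded sequences of monoid elements onto the limit monoid. The second, $\theta$, sends sequences with bounded norms and bounded L-seminorms onto the domain of the limit L-seminorm. Sequences of the first kind act termwise on sequences of the second kind, and the limit action is
\begin{equation*}
\alpha^{\gamma(g)}(\theta(b)) = \theta(g\cdot b).
\end{equation*}
This defines $\alpha$ on the whole monoid at once, and makes its algebraic properties evident. Because the formula holds for \emph{every} pair of sequences, it can be applied to a sequence of worst cases, and this gives the uniform estimate required for covariant convergence.

Ultrafilters have a history in this subject. Guido and Isola \cite{GI} realized quantum Gromov-Hausdorff limits as \emph{Lip-ultraproducts}, and Lemma \ref{theta-lemma} is a version of their idea for tunnels. For groups of isometries of proper metric spaces, the compactness theorem is classical (see Fukaya and Yamaguchi \cite{FY}), and its formulation by ultralimits is well known (see for instance \cite{Cav}). Our contribution is to show that these ideas give a direct proof for the covariant propinquity.

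The main theorem is Theorem \ref{main-thm}. Its proof uses three short lemmas (\ref{tunnel-lemma}, \ref{gamma-lemma} and \ref{theta-lemma}), and the only outside result on quantum metric spaces which it needs is Rieffel's compactness criterion. We also recover the properties of the limit action and the theorems on Cauchy sequences. Four of these supplementary statements need an additional hypothesis, as we show by examples at the end. Statement numbers for \cite{LCauchy} refer to its arXiv version.

We first recall the definitions, then treat monoids, and finally dynamical systems.

\section{Background on the covariant propinquity}

The definitions in this section are those of \cite{Lcov,LCauchy}.

\begin{notation}
For a unital C*-algebra $\A$, we write $\sa{\A}$ for its self-adjoint part and $\St(\A)$ for its state space. The Jordan and Lie products of $a,b\in\sa{\A}$ are the real and imaginary parts of $ab$. Throughout, we fix a \emph{permissible} function, that is, a function $F:[0,\infty)^4\to[0,\infty)$, nondecreasing in each variable, with $F(x,y,s,t)\geq xt+ys$.
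\end{notation}

\begin{definition}
An \emph{$F$-quantum compact metric space} $(\A,\Lip)$ consists of a unital C*-algebra $\A$ and a seminorm $\Lip$ on a dense Jordan-Lie subalgebra $\dom{\Lip}$ of $\sa{\A}$, extended by $\infty$ to $\sa{\A}$, such that:
\begin{enumerate}
\item $\Lip$ is lower semicontinuous and vanishes exactly on $\R 1$;
\item $\mk_\Lip(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}$ metrizes the weak* topology of $\St(\A)$;
\item on the Jordan and Lie products of $a,b\in\dom{\Lip}$, the seminorm $\Lip$ is at most $F(\|a\|,\|b\|,\Lip(a),\Lip(b))$.
\end{enumerate}
\end{definition}

By Rieffel's criterion \cite[Theorem 1.9]{Rieffel} and lower semicontinuity,
\begin{equation}\label{compact-eq}
\{a\in\sa{\A}:\|a\|\leq r,\ \Lip(a)\leq r\}\text{ is norm compact for every $r\geq0$.}
\end{equation}
The metric $\mk_\Lip$ has finite diameter $C$, and $\|a-\mu(a)1\|\leq C\,\Lip(a)$ for all $\mu\in\St(\A)$ and $a\in\dom{\Lip}$.

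\begin{definition}
A \emph{quantum isometry} $\pi:(\D,\Lip_\D)\to(\A,\Lip_\A)$ is a *-epimorphism with $\Lip_\A(a)=\inf\{\Lip_\D(d):d\in\sa{\D},\ \pi(d)=a\}$ for all $a\in\sa{\A}$. It is \emph{full} if it is bijective.

A \emph{tunnel} $(\D,\Lip_\D,\pi,\rho)$ from $(\A,\Lip_\A)$ to $(\B,\Lip_\B)$ is an $F$-quantum compact metric space with quantum isometries $\pi$ onto $(\A,\Lip_\A)$ and $\rho$ onto $(\B,\Lip_\B)$. Its \emph{extent} is the larger of the Hausdorff distances, for $\mk_{\Lip_\D}$, from $\St(\D)$ to $\St(\A)\circ\pi$ and to $\St(\B)\circ\rho$. The \emph{dual propinquity} $\dprop$ between two spaces is the infimum of the extents of the tunnels between them.
\end{definition}

The following facts go back to \cite{Ldual,Ltri}. We include their proofs.

\begin{lemma}\label{tunnel-lemma}
For a tunnel as above, of extent $\chi$, the following assertions hold, and so do those obtained by exchanging its two ends.
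\begin{enumerate}
\item $\|\pi(d)\|\leq\|d\|\leq\|\pi(d)\|+\chi\Lip_\D(d)$ for all $d\in\dom{\Lip_\D}$.
\item Each $a\in\dom{\Lip_\A}$ equals $\pi(d)$ for some $d$ with $\Lip_\D(d)=\Lip_\A(a)$.
\item For each $\varphi\in\St(\A)$ there is $\psi\in\St(\B)$ with $\mk_{\Lip_\D}(\varphi\circ\pi,\psi\circ\rho)\leq\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every state of $\D$ lies within $\chi$ of each of the compact sets $\St(\A)\circ\pi$ and $\St(\B)\circ\rho$. This gives (3). It also gives (1), since $\|d\|=|\mu(d)|$ for some $\mu\in\St(\D)$. By (1) and \eqref{compact-eq}, the set $\{d:\pi(d)=a,\ \Lip_\D(d)\leq\Lip_\A(a)+1\}$ is compact, so $\Lip_\D$ attains its infimum on it. This is (2).
\end{proof}

\begin{definition}
A \emph{proper monoid} $(G,\delta)$ is a monoid with a left invariant metric for which multiplication is continuous and closed balls are compact. A \emph{proper group} is in addition a group with continuous inversion. We write $e$ for the identity, $|g|=\delta(e,g)$ and $G[r]=\{g:|g|\leq r\}$.

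The set $\UIso{\varepsilon}{G}{H}{r}$ consists of the pairs of identity preserving maps $\varsigma:G\to H$ and $\varkappa:H\to G$ such that, for all $g,g'\in G[r]$ and $h,h'\in H[r]$,
\begin{equation}\label{uiso-eq}
\begin{split}
|\delta_H(\varsigma(g)\varsigma(g'),h)-\delta_G(gg',\varkappa(h))|&\leq\varepsilon,\\
|\delta_G(\varkappa(h)\varkappa(h'),g)-\delta_H(hh',\varsigma(g))|&\leq\varepsilon.
\end{split}
\end{equation}
The distance $\Upsilon(G,H)$ is the infimum of the $\varepsilon>0$ with $\UIso{\varepsilon}{G}{H}{1/\varepsilon}\neq\emptyset$, truncated at $\sqrt2/2$.
\end{definition}

Substituting identity elements in \eqref{uiso-eq} gives, for $g\in G[r]$ and $h\in H[r]$,
\begin{equation}\label{adjoint-eq}
|\delta_H(\varsigma(g),h)-\delta_G(g,\varkappa(h))|\leq\varepsilon,\qquad
|\varsigma(g)|\leq|g|+\varepsilon,\qquad |\varkappa(h)|\leq|h|+\varepsilon .
\end{equation}

\begin{definition}
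For unital positive linear maps $\beta,\beta':\A\to\A$, we set
\begin{equation*}
\dil{\beta}=\inf\{k>0:\Lip\circ\beta\leq k\Lip\},\qquad
\mkD_\Lip(\beta,\beta')=\sup\{\|\beta(a)-\beta'(a)\|:\Lip(a)\leq1\}.
\end{equation*}
A \emph{Lipschitz dynamical $F$-system} $(\A,\Lip,G,\delta,\alpha)$ is a strongly continuous action $\alpha$ of a proper monoid on an $F$-quantum compact metric space, by unital positive linear maps, such that $g\mapsto\dil{\alpha^g}$ is locally bounded.
\end{definition}

\begin{definition}
Let $\mathbb{A}_i=(\A_i,\Lip_i,G_i,\delta_i,\alpha_i)$, for $i=1,2$, be two such systems. An \emph{$\varepsilon$-covariant tunnel} between them is a tunnel $(\D,\Lip_\D,\pi_1,\pi_2)$ from $(\A_1,\Lip_1)$ to $(\A_2,\Lip_2)$ together with a pair $(\varsigma_1,\varsigma_2)\in\UIso{\varepsilon}{G_1}{G_2}{1/\varepsilon}$. Its \emph{$\varepsilon$-reach} is
\begin{equation*}
\max_{\{i,k\}=\{1,2\}}\ \sup_{\varphi\in\St(\A_i)}\ \inf_{\psi\in\St(\A_k)}\ \sup_{g\in G_i[1/\varepsilon]}
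\mk_{\Lip_\D}\big(\varphi\circ\alpha_i^g\circ\pi_i,\ \psi\circ\alpha_k^{\varsigma_i(g)}\circ\pi_k\big).
\end{equation*}
The \emph{covariant propinquity} $\covprop(\mathbb{A}_1,\mathbb{A}_2)$ is the infimum, truncated at $\sqrt2/2$, of the $\varepsilon>0$ for which some $\varepsilon$-covariant tunnel has extent and $\varepsilon$-reach at most $\varepsilon$.
\end{definition}

Two further published facts are used only for the corollaries and examples. First, $\Upsilon$ is a metric up to isometric isomorphism, and $\covprop$ is a metric up to equivariant full quantum isometry \cite{Lcov}. Second, $\dprop$ is complete when $F$ is continuous \cite{Ldual,Lcomp}.

\section{Limits of proper monoids for $\Upsilon$}

\begin{notation}
We fix a free ultrafilter $\U$ on $\N$. Every sequence in a compact metric space has a unique limit along $\U$, written $\lim_\U$. These limits commute with continuous maps and extend ordinary limits.

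Given proper monoids $(G_n,\delta_n)_{n\in\N}$ with identities $e_n$, let $\GG$ be the set of sequences $g=(g_n)$ with $g_n\in G_n$ and $\sup_n|g_n|<\infty$. Left invariance gives $|g_nh_n|\leq|g_n|+|h_n|$, so $\GG$ is a monoid for the termwise product. It carries the left invariant pseudometric $\delta_\U(g,h)=\lim_\U\delta_n(g_n,h_n)$.
\end{notation}

The next lemma is the only result of this section which the main theorem requires.

\begin{lemma}\label{gamma-lemma}
Let $(G,\delta)$ be a proper monoid and let $(\varsigma_n,\varkappa_n)\in\UIso{\varepsilon_n}{G_n}{G}{1/\varepsilon_n}$, where $\varepsilon_n\to0$. Then $\gamma(g)=\lim_\U\varsigma_n(g_n)$ defines a monoid morphism from $\GG$ onto $G$, and
\begin{equation*}
\delta(\gamma(g),\gamma(h))=\delta_\U(g,h)\qquad(g,h\in\GG).
\end{equation*}
If every $G_n$ is a group, then $G$ is a proper group.
\end{lemma}

\begin{proof}
By \eqref{adjoint-eq}, the sequence $(\varsigma_n(g_n))$ is bounded, so $\gamma(g)$ exists. Likewise $\varkappa(x)=(\varkappa_n(x))_n$ belongs to $\GG$ for each $x\in G$. Taking limits in \eqref{uiso-eq} and \eqref{adjoint-eq} gives
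\begin{equation*}
\delta(\gamma(g)\gamma(h),x)=\delta_\U(gh,\varkappa(x)),\qquad \delta(\gamma(g),x)=\delta_\U(g,\varkappa(x)).
\end{equation*}
Hence $\gamma(g)\gamma(h)$ and $\gamma(gh)$ are at the same distance from every $x$, so they are equal. The second identity also gives $\gamma(\varkappa(x))=x$ and $\delta_\U(h,\varkappa(\gamma(h)))=0$. Thus $\gamma$ is onto, and $\delta(\gamma(g),\gamma(h))=\delta_\U(g,\varkappa(\gamma(h)))=\delta_\U(g,h)$.

In a group, left invariance gives $|g^{-1}|=|g|$. So if the $G_n$ are groups, then so are $\GG$ and its image $G$. Inversion in $G$ has closed graph and preserves the compact balls $G[r]$, so it is continuous.
\end{proof}

When no limit is given, the quotient of $\GG$ by $\delta_\U$ provides one, under the condition introduced in \cite{LCauchy}.

\begin{definition}
A sequence $(g_n)$, with $g_n\in G_n$, is \emph{regular} if for every $\eta>0$ there is $\omega>0$ such that, for all large $n$ and all $h,k\in G_n$, the inequality $\delta_n(h,k)<\omega$ implies $\delta_n(hg_n,kg_n)<\eta$.
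\end{definition}

\begin{theorem}[{\cite[Theorem 3.4]{LCauchy}}]\label{monoid-thm}
Let $(G_n,\delta_n)$ be proper monoids and let $(\varsigma_n,\varkappa_n)\in\UIso{\varepsilon_n}{G_n}{G_{n+1}}{1/\varepsilon_n}$, where $\varepsilon_n>0$ and $r_N=\sum_{n\geq N}\varepsilon_n<\infty$. For $x\in G_N$, let $\varpi_N(x)$ be the sequence whose $n$-th term is $e_n$ if $n<N$, is $x$ if $n=N$, and is $\varsigma_{n-1}\circ\dots\circ\varsigma_N(x)$ if $n>N$.

If $\varpi_N(x)$ is regular for all $N$ and all $x\in G_N[1/r_N]$, then $(G_n,\delta_n)$ converges for $\Upsilon$ to a proper monoid.
\end{theorem}

\begin{proof}
Let $G$ be the metric quotient of $(\GG,\delta_\U)$. Like every ultralimit of metric spaces, it is complete \cite[Lemma I.5.53]{BH}. We write $|y|=\lim_\U|y_n|$ for $y\in\GG$.

Fix $N$ with $r_N\leq1/2$, and set $R_N=1/(2r_N)$. Let $n>N$. By \eqref{adjoint-eq} and induction, the successive images of a point of $G_N[R_N]$ under $\varsigma_N,\dots,\varsigma_{n-1}$, or of a point of $G_n[R_N]$ under $\varkappa_{n-1},\dots,\varkappa_N$, have length at most $R_N+r_N\leq1/r_N$. We may therefore add up the inequalities \eqref{uiso-eq} along these chains, as in \cite{Lcov}, to obtain
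\begin{equation*}
(\varsigma_{n-1}\circ\dots\circ\varsigma_N,\ \varkappa_N\circ\dots\circ\varkappa_{n-1})\in\UIso{r_N}{G_N}{G_n}{R_N}.
\end{equation*}
For $y\in\GG$ with $|y|<R_N$, set $\sigma_N(y)=\lim_\U\varkappa_N\circ\dots\circ\varkappa_{n-1}(y_n)$, a point of $G_N[|y|+r_N]$. Taking limits in $n$ gives, for $x,x'\in G_N[R_N]$ and $|y|,|y'|<R_N$,
\begin{equation}\label{limit-uiso-eq}
\begin{split}
|\delta_\U(\varpi_N(x)\varpi_N(x'),y)-\delta_N(xx',\sigma_N(y))|&\leq r_N,\\
|\delta_N(\sigma_N(y)\sigma_N(y'),x)-\delta_\U(yy',\varpi_N(x))|&\leq r_N.
\end{split}
\end{equation}
If $|y|,|y'|<R_N-r_N$, we can take $x=\sigma_N(y)$ and $x'=e_N$ in the first line, and deduce
\begin{equation*}
\delta_\U(\varpi_N(\sigma_N(y)),y)\leq r_N,\qquad \delta_\U(y,y')\leq\delta_N(\sigma_N(y),\sigma_N(y'))+2r_N .
\end{equation*}
Now let $N\to\infty$. The first inequality shows that regular sequences are dense in $\GG$. The second shows that bounded subsets of $G$ are totally bounded, since the balls of $G_N$ are compact. So $G$ is a proper metric space.

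Let $y\in\GG$ and $\eta>0$. Pick a regular $z\in\GG$ with $\delta_\U(y,z)<\eta$, and let $\omega$ correspond to $z$ and $\eta$. If $\delta_\U(g,g')<\omega$ and $\delta_\U(y,y')<\eta$, then left invariance gives
\begin{equation*}
\delta_\U(gy,g'y')\leq\delta_\U(y,z)+\delta_\U(gz,g'z)+\delta_\U(z,y')\leq4\eta .
\end{equation*}
So the product of $\GG$ descends to a continuous product on $G$, and $G$ is a proper monoid. Finally, choose a representative for each point of $G$, with $(e_n)$ representing the identity. Then \eqref{limit-uiso-eq} shows that $\Upsilon(G_N,G)\leq3r_N$.
\end{proof}

\begin{corollary}\label{monoid-cor}
A Cauchy sequence of proper monoids for $\Upsilon$ converges in each of the following cases:
\begin{enumerate}
\item every $\delta_n$ is bi-invariant;
\item every $G_n$ is a group, and for each $\eta>0$ there is $\omega>0$ such that, for all large $n$, the inequality $\delta_n(h,k)<\omega$ implies $\delta_n(h^{-1},k^{-1})<\eta$.
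\end{enumerate}
The limit has a bi-invariant metric in the first case, and is a proper group in the second.
\end{corollary}

\begin{proof}
All sequences are regular. This is clear in the first case. In the second, it follows from left invariance and the identity $hg=(g^{-1}h^{-1})^{-1}$. Theorem \ref{monoid-thm} thus applies to a subsequence whose consecutive distances are summable, so the whole sequence converges. The last assertion follows from Lemma \ref{gamma-lemma}.
\end{proof}

\section{Limits of Lipschitz dynamical systems}

We begin with the counterpart of Lemma \ref{gamma-lemma} for quantum compact metric spaces.

\begin{notation}\label{lift-notation}
Let $\tau_n=(\D_n,\Lip^n,\pi_n,\rho_n)$ be tunnels from $(\A,\Lip)$ to $(\A_n,\Lip_n)$, with extents $\chi_n\to0$. Let $\LL$ be the real vector space of sequences $b=(b_n)$ with $b_n\in\sa{\A_n}$ and $\sup_n(\|b_n\|+\Lip_n(b_n))<\infty$. A \emph{lift} of $b\in\LL$ is a sequence of elements $d_n\in\sa{\D_n}$ with $\rho_n(d_n)=b_n$ and $\sup_n\Lip^n(d_n)<\infty$. Lifts exist by Lemma \ref{tunnel-lemma}(2).
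\end{notation}

\begin{lemma}\label{theta-lemma}
There is a unital linear map $\theta:\LL\to\dom{\Lip}$ such that $\theta(b)=\lim_\U\pi_n(d_n)$ for every lift $(d_n)$ of $b$. Moreover:
\begin{enumerate}
\item $\|\theta(b)\|=\lim_\U\|b_n\|$ and $\Lip(\theta(b))\leq\lim_\U\Lip_n(b_n)$;
\item each $a\in\dom{\Lip}$ equals $\theta(b)$ for some $b\in\LL$ with $\sup_n\Lip_n(b_n)\leq\Lip(a)$;
\item $\LL$ is closed under termwise Jordan and Lie products, and $\theta$ preserves them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(d_n)$ lift $b$. By Lemma \ref{tunnel-lemma}(1), applied at both ends, $(\|d_n\|)$ is bounded and
\begin{equation*}
\big|\,\|\pi_n(d_n)\|-\|b_n\|\,\big|\leq\chi_n\Lip^n(d_n)\longrightarrow0 .
\end{equation*}
Since $\Lip(\pi_n(d_n))\leq\Lip^n(d_n)$, the sequence $(\pi_n(d_n))$ stays in a compact set by \eqref{compact-eq}. So it has a limit along $\U$, of norm $\lim_\U\|b_n\|$. The difference of two lifts of $b$ is a lift of $0$, so the limit depends only on $b$. The map $\theta$ so defined is clearly linear and unital.

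The inequality in (1) follows from lower semicontinuity, using a lift with $\Lip^n(d_n)=\Lip_n(b_n)$. For (2), choose $d_n$ with $\pi_n(d_n)=a$ and $\Lip^n(d_n)=\Lip(a)$, and set $b_n=\rho_n(d_n)$. These are bounded in norm by Lemma \ref{tunnel-lemma}(1). For (3), lifts are bounded in norm and all $\Lip^n$ obey the inequality given by $F$, so the Jordan and Lie products of lifts are lifts of the corresponding products.
\end{proof}

We come to the main theorem.

\begin{theorem}[{\cite[Theorem 4.3]{LCauchy}}]\label{main-thm}
Let $(\A,\Lip)$ be an $F$-quantum compact metric space, $(G,\delta)$ a proper monoid, and $D:[0,\infty)\to[1,\infty)$ a locally bounded function. Let $\mathbb{A}_n=(\A_n,\Lip_n,G_n,\delta_n,\alpha_n)$ be Lipschitz dynamical $F$-systems such that:
\begin{enumerate}
\item[\textup{(H1)}] $\dil{\alpha_n^g}\leq D(|g|)$ for all $n$ and all $g\in G_n$;
\item[\textup{(H2)}] $\Upsilon(G_n,G)\to0$;
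\item[\textup{(H3)}] $\dprop((\A_n,\Lip_n),(\A,\Lip))\to0$;
\item[\textup{(H4)}] for every $\eta>0$ there is $\omega(\eta)>0$ such that, for all large $n$ and all $g,h\in G_n$, the inequality $\delta_n(g,h)<\omega(\eta)$ implies $\mkD_{\Lip_n}(\alpha_n^g,\alpha_n^h)<\eta$.
\end{enumerate}
Then there are a Lipschitz dynamical $F$-system $\mathbb{A}=(\A,\Lip,G,\delta,\alpha)$ and a strictly increasing map $j:\N\to\N$ such that $\covprop(\mathbb{A}_{j(k)},\mathbb{A})\to0$.
\end{theorem}

\begin{proof}
After discarding finitely many terms, (H2) and (H3) provide pairs $(\varsigma_n,\varkappa_n)$ as in Lemma \ref{gamma-lemma} and tunnels $\tau_n$ as in Notation \ref{lift-notation}. We thus have the surjections $\gamma:\GG\to G$ and $\theta:\LL\to\dom{\Lip}$.

\medskip
\emph{Step 1: the limit action.} Unital positive maps are contractive on self-adjoint elements, and $D$ is bounded on bounded sets. So by (H1), the formula $g\cdot b=(\alpha_n^{g_n}(b_n))_n$ defines an action of $\GG$ on $\LL$. If $b,c\in\LL$ and $\delta(\gamma(g),\gamma(h))<\omega(\eta)$, then (H4) and Lemmas \ref{gamma-lemma} and \ref{theta-lemma} give
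\begin{equation*}
\|\theta(g\cdot b)-\theta(h\cdot c)\|=\lim_\U\|\alpha_n^{g_n}(b_n)-\alpha_n^{h_n}(c_n)\|\leq\eta\sup_n\Lip_n(b_n)+\|\theta(b)-\theta(c)\| .
\end{equation*}
As $\eta$ is arbitrary, $\theta(g\cdot b)$ depends only on $\gamma(g)$ and $\theta(b)$. Hence
\begin{equation}\label{action-eq}
\alpha^{\gamma(g)}(\theta(b))=\theta(g\cdot b)
\end{equation}
defines an action of $G$ on $\dom{\Lip}$ by unital linear maps. Choosing $b$ as in Lemma \ref{theta-lemma}(2), we get, for $a,a'\in\dom{\Lip}$,
\begin{align}
\|\alpha^x(a)-\alpha^y(a')\|&\leq\eta\,\Lip(a)+\|a-a'\|\qquad\text{if }\delta(x,y)<\omega(\eta),\label{continuity-eq}\\
\Lip(\alpha^{\gamma(g)}(a))&\leq\Lip(a)\lim_\U D(|g_n|).\label{dil-eq}
\end{align}
Taking $a=0$ in \eqref{continuity-eq} shows that each $\alpha^y$ is contractive. It therefore extends to $\sa{\A}$ by continuity, and to $\A$ by linearity. The extension is positive, since a self-adjoint $a$ is positive exactly when $\|t1-a\|\leq t$ for some $t\geq0$. By \eqref{continuity-eq} and density, the action is strongly continuous. Since $\lim_\U|g_n|=|\gamma(g)|$, inequality \eqref{dil-eq} shows that $x\mapsto\dil{\alpha^x}$ is locally bounded. So $\mathbb{A}$ is a Lipschitz dynamical $F$-system.

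\medskip
\emph{Step 2: a uniform estimate.} For $M\geq0$, let $\Delta_n(M)$ be the supremum of
\begin{equation*}
\|\alpha^x(\pi_n(d))-\pi_n(d')\|
\end{equation*}
over all $x\in G$, $g\in G_n[M]$ and $d,d'\in\sa{\D_n}$ such that
\begin{equation}\label{test-eq}
\delta(x,\varsigma_n(g))\leq\varepsilon_n,\qquad \Lip^n(d)\leq M,\qquad \Lip^n(d')\leq M,\qquad \rho_n(d')=\alpha_n^g(\rho_n(d)).
\end{equation}
We claim that $\lim_\U\Delta_n(M)=0$. It suffices to choose arbitrary such data $(x_n,g_n,d_n,d'_n)$ for every $n$, and to show that the corresponding norms tend to $0$ along $\U$.

Adding the same scalar to $d_n$ and $d'_n$ changes neither \eqref{test-eq} nor the norm in question, so we may assume that $\|\pi_n(d_n)\|\leq CM$, where $C$ is the diameter of $\mk_\Lip$. By Lemma \ref{tunnel-lemma}(1), the sequence $b=(\rho_n(d_n))$ then lies in $\LL$. Now $g=(g_n)\in\GG$ and $\lim_\U x_n=\gamma(g)$, while $(d_n)$ lifts $b$ and $(d'_n)$ lifts $g\cdot b$. By \eqref{continuity-eq} and \eqref{action-eq},
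\begin{equation*}
\lim_\U\alpha^{x_n}(\pi_n(d_n))=\alpha^{\gamma(g)}(\theta(b))=\theta(g\cdot b)=\lim_\U\pi_n(d'_n),
\end{equation*}
which proves the claim.

Members of $\U$ are infinite, so there is a strictly increasing $j$ with $\Delta_{j(k)}(k)\leq1/(k+1)$ for all $k$. As $\Delta_n(M)$ is nondecreasing in $M$,
\begin{equation}\label{uniform-eq}
\lim_{k\to\infty}\Delta_{j(k)}(M)=0\qquad\text{for every }M\geq0 .
\end{equation}

\medskip
\emph{Step 3: the reach.} Let $\varepsilon\in(0,1)$ and $R=1+1/\varepsilon$, and choose $M\geq R$ with $D\leq M$ on $[0,R]$. For all large $n$ in the range of $j$, we have $\varepsilon_n\leq1/R$ and $\Delta_n(M)+M\chi_n\leq\varepsilon$. For such $n$, the tunnel $\tau_n$ and the maps $\varkappa_n,\varsigma_n$ form an $\varepsilon$-covariant tunnel of extent at most $\varepsilon$.

The pairs $(x,g)\in G\times G_n$ which occur in its $\varepsilon$-reach are $(\varsigma_n(g),g)$ with $|g|\leq1/\varepsilon$, and $(x,\varkappa_n(x))$ with $|x|\leq1/\varepsilon$. By \eqref{adjoint-eq}, all of them satisfy $|g|\leq R$ and $\delta(x,\varsigma_n(g))\leq\varepsilon_n$. Given such a pair and $d$ with $\Lip^n(d)\leq1$, (H1) and Lemma \ref{tunnel-lemma}(2) provide $d'$ satisfying \eqref{test-eq}. So whenever $\varphi\in\St(\A)$ and $\psi\in\St(\A_n)$ satisfy $\mk_{\Lip^n}(\varphi\circ\pi_n,\psi\circ\rho_n)\leq\chi_n$, we have
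\begin{align*}
\big|\varphi(\alpha^x(\pi_n(d)))-\psi(\alpha_n^g(\rho_n(d)))\big|
&\leq\|\alpha^x(\pi_n(d))-\pi_n(d')\|+|\varphi(\pi_n(d'))-\psi(\rho_n(d'))|\\
&\leq\Delta_n(M)+M\chi_n\leq\varepsilon .
\end{align*}
By Lemma \ref{tunnel-lemma}(3), every $\varphi$ has such a partner $\psi$, and every $\psi$ has such a partner $\varphi$, chosen independently of $x$, $g$ and $d$. The $\varepsilon$-reach is thus at most $\varepsilon$, and $\covprop(\mathbb{A}_n,\mathbb{A})\leq\varepsilon$.
\end{proof}

The further properties of the limit action, which are the subject of \cite[Theorem 4.2]{LCauchy}, can be read off from this construction.

\begin{corollary}\label{properties-cor}
In the notation of Theorem \ref{main-thm} and its proof, the following hold.
\begin{enumerate}
\item $\dil{\alpha^x}\leq D^+(|x|)$, where $D^+(r)=\inf_{t>0}\sup_{|s-r|<t}D(s)$. In particular, $\dil{\alpha^x}\leq D(|x|)$ if $D$ is upper semicontinuous.
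\item If $\delta(x,y)<\omega(\eta)$, then $\mkD_\Lip(\alpha^x,\alpha^y)\leq\eta$.
\item Let $x\in G$, $a\in\dom{\Lip}$, $l\geq\Lip(a)$ and $K\geq1$. The \emph{forward target set}
\begin{equation*}
\mathfrak{f}_n=\big\{\pi_n(d'):\ \pi_n(d)=a,\ \Lip^n(d)\leq l,\ \rho_n(d')=\alpha_n^{\varkappa_n(x)}(\rho_n(d)),\ \Lip^n(d')\leq Kl\big\}
\end{equation*}
is nonempty whenever $K\geq\dil{\alpha_n^{\varkappa_n(x)}}$, and the sets $\mathfrak{f}_{j(k)}$ lie in balls centered at $\alpha^x(a)$ whose radii tend to $0$.
\item If all $\alpha_n$ act by *-endomorphisms, then so does $\alpha$.
\item If all $G_n$ are groups, then $G$ is a proper group. If in addition all $\alpha_n$ act by *-automorphisms, or all by full quantum isometries, then so does $\alpha$.
\item If the $G_n$ are compact groups of uniformly bounded diameter, and all $\alpha_n$ are ergodic (only scalars are fixed), then $\alpha$ is ergodic.
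\end{enumerate}
\end{corollary}

\begin{proof}
Assertions (1) and (2) follow from \eqref{dil-eq} and \eqref{continuity-eq}. In (3), nonemptiness follows from Lemma \ref{tunnel-lemma}(2). For large $n$, the data defining $\mathfrak{f}_n$ satisfy \eqref{test-eq} with $g=\varkappa_n(x)$ and $M=\max\{|x|+1,Kl\}$, so \eqref{uniform-eq} applies.

For (4), by \eqref{action-eq} and Lemma \ref{theta-lemma}(3), each $\alpha^x$ preserves Jordan and Lie products on $\dom{\Lip}$. It does so on $\sa{\A}$ by continuity, and is therefore multiplicative. For (5), $G$ is a proper group by Lemma \ref{gamma-lemma}, so each $\alpha^x$ is invertible, and (4) applies. In the case of full quantum isometries, we may take $D=1$ and apply (1) to $x$ and $x^{-1}$.

For (6), let $a\in\sa{\A}$ be fixed by $\alpha$, let $\eta>0$, and choose $b\in\LL$ with $\|a-\theta(b)\|\leq\eta$. The Haar average of the orbit of $b_n$ is a scalar $t_n1$, with $|t_n|\leq\|b_n\|$. Hence $\|b_n-t_n1\|\leq\|b_n-\alpha_n^{g_n}(b_n)\|$, where $g_n\in G_n$ maximizes the right-hand side. The bound on diameters gives $g=(g_n)\in\GG$. With $t=\lim_\U t_n$, we obtain
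\begin{equation*}
\|\theta(b)-t1\|\leq\|\theta(b)-\alpha^{\gamma(g)}(\theta(b))\|\leq2\eta .
\end{equation*}
So $a$ lies within $3\eta$ of $\R1$ for every $\eta$, and is a scalar.
\end{proof}

We deduce the convergence results for Cauchy sequences \cite[Corollaries 4.4--4.6]{LCauchy}.

\begin{corollary}\label{cauchy-cor}
Let $F$ be continuous, and let $(\mathbb{A}_n)$ be a Cauchy sequence for $\covprop$ which satisfies \textup{(H1)}, for some locally bounded $D$, and \textup{(H4)}. If its monoids satisfy the hypotheses of Theorem \ref{monoid-thm} or of Corollary \ref{monoid-cor}, then $(\mathbb{A}_n)$ converges for $\covprop$ to a Lipschitz dynamical $F$-system, to which Corollary \ref{properties-cor} applies.
\end{corollary}

\begin{proof}
By definition, $\covprop$ dominates $\Upsilon$ and $\min\{\sqrt2/2,\dprop\}$. So (H3) holds by completeness of $\dprop$, and (H2) holds by Theorem \ref{monoid-thm} or Corollary \ref{monoid-cor}. Theorem \ref{main-thm} yields a convergent subsequence, and hence the Cauchy sequence converges.
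\end{proof}

We close by explaining the four places where Corollaries \ref{properties-cor} and \ref{cauchy-cor} carry a hypothesis which is absent from the wording in \cite{LCauchy}. None of them affects the convergence asserted in Theorem \ref{main-thm}. In each example, $\A_n=C(X)$ with the Lipschitz seminorm of a fixed compact metric space $X$, and (H1)--(H4) hold. The stated limits are seen by using the identity tunnel, and they are unique up to equivariant full quantum isometry.

\begin{enumerate}
\item \emph{$D^+$ cannot be replaced by $D$.} Let $X=\{p,q,r\}$, with $p,q$ at distance $1$ and the other two distances equal to $2$. Let $G_n=\Z/2$, with $\delta_n(0,1)=1+1/(n+1)$, act by exchanging $q$ and $r$. Take $D(1)=1$ and $D=2$ elsewhere. In the limit, the generator has length $1$ and dilation $2$.

\item \emph{Actions of monoids by automorphisms are not preserved.} Let $X=[0,1]$ and $f(t)=\min\{2t,1\}$. Let $\N$, with its usual metric, act by the iterates of the bi-Lipschitz homeomorphism $f_n(t)=(nf(t)+t)/(n+1)$, and take $D(r)=2^r$. The limit action is generated by $a\mapsto a\circ f$, which is not onto.

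\item \emph{Ergodicity requires the bound on diameters.} Let $G_n=\Z/2$, with $\delta_n(0,1)=n+1$, exchange the points of a two-point space. The limit is the action of the trivial group on that space.

\item \emph{The Cauchy condition for $\covprop$ is needed.} It is used in the proof of \cite[Corollary 4.4]{LCauchy}, but not listed in the statement. Let $\Z/2$, with a fixed metric, act on a two-point space trivially for even $n$ and by the exchange for odd $n$. The listed hypotheses hold, but the sequence has two non-isomorphic limit points.
\end{enumerate}

\end{document}
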